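\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\Seq{\mathrm{Seq}}
\def\Cat{\mathrm{Cat}}
\def\dtv{d_{\mathrm{TV}}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Leap generators and the number of closed lambda terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n$ be the number of closed $\lambda$-terms with $n$ abstractions and applications in total. The bounds on $L_n$ given in [David et al.'13] differ by an exponential factor, and finding an asymptotic equivalent was left open. We prove that
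$L_n\sim c\,n^{1/4}(\log n)^{-9/4}(4u)^{n-u}e^{u/2}$,
where $u$ is the solution of $n=u\log(4u)+u/2$, and $c=8e^{-1/2}(2\pi)^{-1/4}$. The proof adapts the leap generators of [Fusy and Pivoteau'26] to a class whose generating function diverges, using a composition scheme that depends on the target size. It also gives a random generator for closed terms of size $n$ that is asymptotically uniform and runs in expected linear time. As applications we obtain the limit behavior of the numbers of abstractions, head abstractions and redexes, and we show that almost no closed term is simply typable.
\end{abstract}

\maketitle

\section{Introduction}
Terms of the $\lambda$-calculus are unary-binary trees in which every leaf (a variable) may point to a unary ancestor (the abstraction that binds it). A term is closed when all its variables are bound. Counting closed terms and drawing them at random is motivated by the study of typical programs and by the testing of compilers~\cite{Wang,GL}. The most direct notion of size is the number of internal nodes, and the corresponding counting sequence $(L_n)_{n\geq1}$ starts with $1,3,14,82,579$. Although $L_n$ is given by a simple recurrence, its growth is superexponential. The generating function thus has radius of convergence zero, so that neither singularity analysis~\cite{FS} nor Boltzmann sampling~\cite{DFLS} applies to it. The best estimates we are aware of are due to David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc~\cite{David}: for $\epsilon\in(0,4)$ and $n$ large,
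\[
\Big(\frac{(4-\epsilon)n}{\log n}\Big)^{n-n/\log n}\leq L_n\leq\Big(\frac{(12+\epsilon)n}{\log n}\Big)^{n-n/(3\log n)}.
\]
These bounds determine $L_n^{1/n}$ only up to a constant factor, and the problem of finding an asymptotic equivalent is left open in~\cite{David,GL}. Uniform random generation is done by the recursive method~\cite{Wang,GL}, which needs a quadratic number of large integers to be tabulated.

Precise results have been obtained after changing the model so as to make it accessible to analytic methods. One may restrict how many variables an abstraction binds, as in linear and affine terms~\cite{BGJ} and their generalizations~\cite{BGGJ}. One may charge each variable according to its de Bruijn index, which makes the growth exponential~\cite{BGG,BBD}. Finally, one may bound the number of nested abstractions by a constant, in which case the generating function is a finite tower of square roots~\cite{BGGG}.

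In this article, we solve the problem for unrestricted closed terms. With $u$ the solution of $n=u\log(4u)+u/2$, we show (Proposition~\ref{prop:count}) that
\[
L_n\sim\frac{8}{\sqrt{e}\,(2\pi)^{1/4}}\,\frac{n^{1/4}}{(\log n)^{9/4}}\,(4u)^{n-u}\,e^{u/2}.
\]
In particular $L_n^{1/n}\sim 4n/(e\log n)$. We also give an exact-size random generator of expected complexity $O(n)$, whose distribution is at total variation distance $O(\log\log n/\log n)$ from the uniform one (Propositions~\ref{prop:linear} and~\ref{prop:uniform}). It shows what a typical term looks like: a branch carrying about $n/\log n$ abstractions leads to a connected block of about $n/2$ applications. The limit behavior of several parameters follows easily (Section~\ref{sec:appli}).

Our method is based on the leap generators of Fusy and Pivoteau~\cite{FP}, which extend a process introduced in~\cite[Sec.~7.1]{DFLS}. For a composition scheme $\cD\times\cA\circ\cB$, their idea is to draw the $\cD$-component and the $\cB$-components first, with Boltzmann samplers, until the target size is met, and only then to draw a core in $\cA$ of the size that has come out. The bias depends only on the core-size, and it is negligible when the core-size is concentrated. In~\cite{FP} the scheme is fixed, and the known asymptotics of the coefficients serve to control the bias. Here we cut the class into convergent schemes that depend on $n$, and we use the bias formula in the other direction, in order to count. The values needed by the samplers are towers of square roots as in~\cite{BGGG}, now of unbounded height.

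We note that our results concern the size notion of~\cite{Wang,David,GL}, where variables have size $0$. They do not cover the variant of~\cite{BGGJ,BGGG} where variables have size $1$.

\section{Background and tools}

\subsection{Lambda terms}
We use the symbolic method for unlabeled classes~\cite{FS}. The generating function of a class is denoted by the corresponding roman letter. Terms are considered up to renaming of bound variables. For $j\geq0$, let $\cT_j$ be the class of terms that can be placed under $j$ abstractions in a closed term. Such a term is one of $j$ variables, or an abstraction, or an application, so that
\[
\cT_j=j\cdot\mathbf{1}+\cZ\times\cT_{j+1}+\cZ\times\cT_j^2,\qquad L_n=[z^n]T_0(z).
\]
The \emph{level} of a subterm of $\gamma\in\cT_j$ is $j$ plus the number of abstractions of $\gamma$ strictly above it. In particular $\gamma$ itself has level $j$.

Let $\cA$ be the class of plane binary trees counted by leaves. With $\Cat_N$ the Catalan numbers, we have
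\begin{equation}\label{eq:ak}
A(y)=\frac{1-\sqrt{1-4y}}{2},\qquad a_k:=[y^k]A(y)=\Cat_{k-1}=\frac{4^k\,k^{-3/2}}{4\sqrt{\pi}}\big(1+O(1/k)\big).
\end{equation}
A uniform tree with $k$ leaves can be drawn in time $O(k)$ by R\'emy's algorithm~\cite{Remy}. A binary tree has one more leaf than internal nodes, hence
\begin{equation}\label{eq:bin}
\cH=\cE+\cZ\times\cH^2\quad\Longrightarrow\quad\cZ\times\cH\simeq\cA\circ(\cZ\times\cE).
\end{equation}

\subsection{Boltzmann samplers and leap processes}
If $B(x)<\infty$, the \emph{Boltzmann distribution} on $\cB$ at $x$ gives probability $x^{|\beta|}/B(x)$ to $\beta$, and $\Gamma B(x)$ denotes a sampler for it~\cite{DFLS}. Assume that $\cB$ has no object of size $0$. The \emph{leap process} with target $M$ draws $\beta_1,\beta_2,\ldots$ by independent calls to $\Gamma B(x)$, and stops when their total size is at least $M$. We let $K$ be the number of calls, and we say that the process \emph{hits} $M$ if the total size equals $M$. A given sequence of $k$ objects of total size $M$ is produced with probability $x^M/B(x)^k$. This is the computation behind~\cite{FP}, and it can be written as
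\begin{equation}\label{eq:leap}
x^M[z^M]A(B(z))=\EE\big(a_K\,B(x)^K\,\mathbf{1}_{\text{the process hits }M}\big).
\end{equation}

\subsection{Asymptotically uniform random sampling}
Let $\pi_n$ be the uniform distribution on closed terms of size $n$. A generator with distribution $\pi_n'$ is \emph{asymptotically uniform} if
\[
\dtv(\pi_n,\pi_n')=\sum_\gamma\max\big(0,\pi_n'(\gamma)-\pi_n(\gamma)\big)
\]
tends to $0$. Limit laws are then the same under $\pi_n$ and $\pi_n'$. As is customary for Boltzmann samplers, we count at unit cost the arithmetic operations and elementary functions on real numbers, and the drawing of a uniform variable in $[0,1]$.

\subsection{Notation}
Throughout, $n$ is large, and $u$ is the unique positive solution of $n=u\log(4u)+u/2$. We set
\[
\omega=\frac nu=\log(4u)+\frac12,\qquad s=\lfloor n^{4/5}\rfloor,\qquad \eps_n=\frac{\log\log n}{\log n},
\]
so that $\omega=(1+O(\eps_n))\log n$. We also set
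\[
m_0=\lceil n/\log^2n\rceil,\qquad I_n=\{m\in\mathbb{N}:\ |m-u|\leq\sqrt n\},\qquad W_m=(4m+2)^{n-m}e^{m/2},
\]
and $W=\sum_{m\in I_n}W_m$. For $m\in I_n$ we have $n/m=\omega+o(1)$ and $\log m=\log u+o(1)$, hence
\begin{equation}\label{eq:half}
\tfrac12\,m\log m=\tfrac12\,n+O(m).
\end{equation}
Given $m$, and $\theta\in[-3/4,3/4]$, we let
\[
x_\theta=\frac1{4(m-\theta)+2},\qquad x=x_0=\frac1{4m+2}.
\]
The constants implied by $O(\cdot)$ and $\Theta(\cdot)$ are absolute. In particular they do not depend on $m$ or $\theta$.

\section{A leap generator for closed terms}

\subsection{The composition scheme}
\begin{definition}
A term is \emph{small} if its size is at most $s$, and \emph{large} otherwise. The \emph{index} of a closed term of size $n$ is the maximal level of a large subterm. We let $L_n^{(m)}$ be the number of closed terms of size $n$ and index $m$.
\end{definition}

Let $\cS_j$ be the class of small terms in $\cT_j$, and fix $m\geq1$. For $0\leq j\leq m$, let $\cU_j$ be the class of terms in $\cT_j$ whose subterms of level $m+1$ are all small. Let $\cV_j\subset\cU_j$ be the class of those whose subterms of level $m$ are all small. Both families satisfy the recursion
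\begin{equation}\label{eq:rec}
\cH_j=j\cdot\mathbf{1}+\cZ\times\cH_{j+1}+\cZ\times\cH_j^2\qquad(0\leq j<m).
\end{equation}
At level $m$ we have $\cV_m=\cS_m$ and $\cU_m=m\cdot\mathbf 1+\cZ\times\cS_{m+1}+\cZ\times\cU_m^2$. We define the classes of \emph{contexts} and of \emph{components} by
\[
\cD=\prod_{j=0}^{m-1}\Big(\Seq\big(\cZ\times(\cU_j+\cV_j)\big)\times\cZ\Big),\qquad
\cB=\cZ\times\big(m\cdot\mathbf 1+\cZ\times\cS_{m+1}\big).
\]

\begin{lem}\label{lem:scheme}
The closed terms of size $n$ and index $m$ are in bijection with the pairs $(\delta,\chi)\in\cD\times\cA\circ\cB$ such that $|\delta|+|\chi|=n+1$ and $|\delta|<n-s$.
\end{lem}
\begin{proof}
The terms of index $m$ are those in $\cU_0\setminus\cV_0$. For $j<m$, a term in $\cU_j\setminus\cV_j$ is of exactly one of the following types:
\begin{itemize}
\item an abstraction with its child in $\cU_{j+1}\setminus\cV_{j+1}$;
\item an application with left child in $\cU_j\setminus\cV_j$ and right child in $\cU_j$;
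\item an application with left child in $\cV_j$ and right child in $\cU_j\setminus\cV_j$.
\end{itemize}
Hence $\cU_j\setminus\cV_j\simeq\Seq(\cZ\times(\cU_j+\cV_j))\times\cZ\times(\cU_{j+1}\setminus\cV_{j+1})$. By iteration, $\cU_0\setminus\cV_0\simeq\cD\times(\cU_m\setminus\cV_m)$. The class $\cU_m\setminus\cV_m$ consists of the large terms of $\cU_m$, and $\cZ\times\cU_m\simeq\cA\circ\cB$ by~\eqref{eq:bin}.
\end{proof}

A context is thus a branch starting at the root, called the \emph{spine}, which carries $m$ abstractions. Each application on the spine has a \emph{side term} on its left or on its right. At the end of the spine hangs a binary tree of applications, called the \emph{core}, whose leaves are replaced by components, i.e., by variables or by abstractions with a small child. The \emph{core-size} is the number $k$ of these leaves.

To have generating functions that are cheap to evaluate, the generator will use subclasses. Let $\cS_j^\circ\subset\cS_j$ be the class of small terms with no abstraction. Let $(\cF_j)_{0\leq j\leq m}$ be the solution of~\eqref{eq:rec} with $\cF_m=\cS_m^\circ$, so that $\cF_j\subset\cV_j$. The \emph{plain} contexts and components are
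\[
\cD^\circ=\prod_{j=0}^{m-1}\Big(\Seq\big(\cZ\times(\cF_j+\cF_j)\big)\times\cZ\Big)\subset\cD,\quad
\cB^\circ=\cZ\times\big(m\cdot\mathbf 1+\cZ\times\cS^\circ_{m+1}\big)\subset\cB.
\]

\subsection{Description of the generator}
The generator repeats independent trials until one of them succeeds. A trial consists of the following steps.
\begin{enumerate}
\item Draw $m\in I_n$ with probability $W_m/W$, and set $x=1/(4m+2)$.
\item Draw $\delta\leftarrow\Gamma D^\circ(x)$. The trial fails as soon as the size of $\delta$ reaches $n-s$.
\item Run the leap process for $\Gamma B^\circ(x)$ with target $M=n+1-|\delta|$. The trial fails if the process does not hit $M$.
\item With $\beta_1,\ldots,\beta_k$ the components obtained, draw a uniform binary tree with $k$ leaves, and replace its $i$th leaf by $\beta_i$. Return the closed term made of $\delta$ and of this structure.
\end{enumerate}
The distribution of the output is called the \emph{leap distribution}, and is denoted by~$\pi_n'$.

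\subsection{Analysis of the generator}
In Lemmas~\ref{lem:small} to~\ref{lem:leap}, $m$ is any integer in $[m_0,n]$. We start with terms whose size is at most their level. For these, the crude counting by number of abstractions used in~\cite{David} is already precise.

\begin{lem}\label{lem:small}
For $j\geq1$ and $0\leq N\leq j$ we have
\begin{equation}\label{eq:small}
[z^N]T_j(z)=\Cat_N\,j^{N+1}\big(1+O(N/j)\big).
\end{equation}
For $j\in\{m,m+1\}$, both $1-2x_\theta S_j(x_\theta)$ and $1-2x_\theta S_j^\circ(x_\theta)$ are positive and of order $\Theta(n^{-2/5})$. Moreover $0<1-4B(x)=O(n^{-2/5}/m)$, and for $1\leq k\leq n+1$,
\begin{equation}\label{eq:akB}
a_kB(x)^k=\frac{k^{-3/2}}{4\sqrt\pi}\big(1+O(1/k+n^{-1/3})\big).
\end{equation}
The last two estimates also hold with $B^\circ$ in place of $B$.
\end{lem}
\begin{proof}
There are $\Cat_Nj^{N+1}$ terms of size $N$ with no abstraction. A term with $r$ abstractions has $\ell=N-r$ applications. It is obtained from a binary tree with $2\ell+1$ nodes by inserting $r$ unary nodes above these nodes, and then choosing $\ell+1$ variables, each in at most $j+r$ ways. Since $\ell+1\leq2j$, the number of such terms is at most
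\[
\Cat_\ell\binom{2\ell+r}{r}(j+r)^{\ell+1}\leq\Cat_N\,\frac{(2N)^r}{r!}\,j^{N+1-r}e^{2r}.
\]
The sum over $r\geq0$ is at most $\Cat_Nj^{N+1}\exp(2e^2N/j)$, which gives~\eqref{eq:small}.

For $j\in\{m,m+1\}$ we have $4jx_\theta=1+O(1/m)$. Hence, for $N\leq s$,
\begin{equation}\label{eq:smallx}
x_\theta^N[z^N]S_j(z)=j\,\Cat_N4^{-N}\big(1+O(N/m)\big),
\end{equation}
and the same holds for $S_j^\circ$. We sum over $N\leq s$, using $\sum_{N\leq s}\Cat_N4^{-N}=2-\Theta(s^{-1/2})$. This gives $2x_\theta S_j(x_\theta)=1-\Theta(s^{-1/2})+O(\sqrt s/m)$, where the last term is negligible since $s=o(m)$.

Finally, with $\eta=1-2xS_{m+1}(x)$, we have $4B(x)=4mx+2x(1-\eta)=1-2x\eta$. Thus $(4B(x))^k=1-O(n^{-2/5}\log^2n)$ for $k\leq n+1$, and~\eqref{eq:akB} follows from~\eqref{eq:ak}. The plain case is identical.
\end{proof}

Next we evaluate the towers of square roots attached to~\eqref{eq:rec}.

\begin{lem}\label{lem:tower}
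Let $(\cH_j)_{0\leq j\leq m}$ satisfy~\eqref{eq:rec}, and let $v_j=1-2x_\theta H_j(x_\theta)$. Assume that $0\leq v_m=O(n^{-2/5})$. Then all the $H_j(x_\theta)$ are finite, and for $0\leq j<m$ we have $0<v_j\leq1$ and
\begin{equation}\label{eq:vj}
v_j^2=4x_\theta\big(m-j-\theta+v_{j+1}/2\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:prod}
\prod_{j=0}^{m-1}\frac1{v_j}=\frac{e^{m/2-1/4}}{(2\pi m)^{1/4}}\,\Big(\frac me\Big)^{\theta/2}\,\Gamma(1-\theta)^{1/2}\,\big(1+O(n^{-2/5})\big).
\end{equation}
\end{lem}
\begin{proof}
We argue by downward induction on $j$. By~\eqref{eq:bin} we have $zH_j(z)=A\big(z(j+zH_{j+1}(z))\big)$. At $z=x_\theta$, the radicand in~\eqref{eq:ak} is $1-4x_\theta j-2x_\theta(1-v_{j+1})$. This equals the right-hand side of~\eqref{eq:vj}, which is positive. The first statements follow.

Write $i=m-j$. By~\eqref{eq:vj} we have
\begin{equation}\label{eq:vapprox}
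v_j^2=\frac im+O\Big(\frac1m\Big),\quad\text{hence}\quad v_j=\sqrt{\frac im}+O\Big(\frac1{\sqrt{im}}\Big)\qquad(1\leq i\leq m).
\end{equation}
Again by~\eqref{eq:vj},
\[
\prod_{j=0}^{m-1}v_j^2=(4x_\theta)^m\cdot\prod_{i=1}^m(i-\theta)\cdot\prod_{i=1}^m\Big(1+\frac{v_{m-i+1}}{2(i-\theta)}\Big).
\]
Up to relative errors $O(1/m)$, the first factor is $m^{-m}e^{\theta-1/2}$, and the second one is $\sqrt{2\pi m}\,(m/e)^m\,m^{-\theta}/\Gamma(1-\theta)$ by Stirling's formula. In the last product the factor $i=1$ is $1+O(n^{-2/5})$. By~\eqref{eq:vapprox}, the logarithm of the product of the other factors is
\[
\sum_{i=2}^m\Big(\frac1{2\sqrt{im}}+O\Big(\frac1{i^{3/2}\sqrt m}+\frac1{im}\Big)\Big)=1+O(m^{-1/2}).
\]
Multiplying the three estimates and raising to the power $-1/2$ gives~\eqref{eq:prod}.
\end{proof}

\begin{lem}\label{lem:context}
Let $\Delta_m=x^me^{m/2-1/4}(2\pi m)^{-1/4}$. Then $D(x)$ and $D^\circ(x)$ are both equal to $\Delta_m(1+O(n^{-2/5}))$. Moreover, if $Y$ is the size of a Boltzmann object of $\cD^\circ$ at $x$, then for $0\leq t\leq\log n$,
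\begin{equation}\label{eq:tail}
\PP\big(|Y-\tfrac12m\log m|\geq t\,m\big)=O(e^{-3t/4}).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:small}, Lemma~\ref{lem:tower} applies to $(\cF_j)$ for every $\theta$. It also applies to $(\cU_j)$ for $\theta=0$, since $1-2xU_m(x)=\sqrt{1-4B(x)}=O(n^{-2/5})$. As $\cF_j\subset\cV_j\subset\cU_j$, we have
\[
\prod_{j=0}^{m-1}\frac{x}{1-2xF_j(x)}=D^\circ(x)\leq D(x)\leq\prod_{j=0}^{m-1}\frac{x}{1-2xU_j(x)}.
\]
By~\eqref{eq:prod}, both products are $\Delta_m(1+O(n^{-2/5}))$.

For the tail bound, note that $\log(x_\theta/x)=\theta/m+O(1/m^2)$. By~\eqref{eq:prod},
\[
\EE\big((x_\theta/x)^Y\big)=D^\circ(x_\theta)/D^\circ(x)=O(m^{\theta/2}).
\]
For $y=O(m\log n)$ we have $(x_\theta/x)^{-y}=O(e^{-\theta y/m})$. We conclude by Markov's inequality at $y=\frac12m\log m\pm tm$, with $\theta=\pm3/4$.
\end{proof}

We now turn to the leap process, and define $g_M=x^M[z^M]A(B(z))$.

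\begin{lem}\label{lem:leap}
Let $m\leq M\leq n+1$. For $\cB$ as well as for $\cB^\circ$, the leap process at $x$ hits $M$ with probability $1-O(n^{-1/2})$, and the probability that it does so with $K<M-M/\log n$ is at most $\exp(-n^{1/6})$. Moreover,
\begin{equation}\label{eq:gM}
g_M=\frac{M^{-3/2}}{4\sqrt\pi}\big(1+O(1/\log n)\big).
\end{equation}
The bound $g_M=O(M^{-3/2})$ holds in the whole range $s+1<M\leq n+1$.
\end{lem}
\begin{proof}
Let $1+X$ be the size of a Boltzmann component. Then $0\leq X\leq s+1$, and~\eqref{eq:smallx} gives
\begin{equation}\label{eq:X}
\PP(X=t)=O(t^{-3/2}/m)\qquad(t\geq1).
\end{equation}
Hence $\EE(X)=O(\sqrt s/m)=O(n^{-1/2})$. If the process misses $M$, then for some $t\geq1$ it visits $M-t$, and its next leap has $X\geq t$. This has probability at most $\sum_{t\geq1}\PP(X\geq t)=\EE(X)$.

If the process hits $M$, then $M-K\leq Z:=X_1+\cdots+X_M$, where $1+X_i$ is the size of the $i$th call to the sampler. Using $e^y\leq1+2y$ on $[0,1]$, we get $\EE(e^{Z/(s+1)})\leq\exp(2M\EE(X)/(s+1))$. Therefore
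\[
\PP\Big(Z>\frac M{\log n}\Big)\leq\exp\Big(-\frac M{s+1}\Big(\frac1{\log n}-2\EE(X)\Big)\Big)\leq\exp(-n^{1/6}).
\]
Since $a_kB(x)^k\leq1$ for all $k$, the estimate~\eqref{eq:gM} follows from~\eqref{eq:leap} and~\eqref{eq:akB}.

Finally, let $s+1<M<m$. Then $g_M=x^M[z^{M-1}]U_m(z)\leq x^M[z^{M-1}]T_m(z)$, which is $O(M^{-3/2})$ by~\eqref{eq:small} and $4mx<1$.
\end{proof}

\begin{prop}\label{prop:linear}
With probability $1-O(\eps_n)$, a trial succeeds and has core-size $k=\frac n2(1+O(\eps_n))$. The expected time complexity of the generator is $O(n)$.
\end{prop}
\begin{proof}
We apply~\eqref{eq:tail} with $t=4\log\log n$. By~\eqref{eq:half}, we have $|\delta|=\frac n2(1+O(\eps_n))$ with probability $1-O(\log^{-3}n)$. The first statement then follows from Lemma~\ref{lem:leap}.

It remains to check that a trial costs $O(n)$. Step 1 involves $O(\sqrt n)$ weights. The values $S_m^\circ(x)$ and $S_{m+1}^\circ(x)$ are sums of $s+1$ explicit terms, and the values $F_j(x)$ are then computed by~\eqref{eq:vj} in $O(m)$ operations. To draw from $\cS_j^\circ$, we draw the size by sequential search, the tree by R\'emy's algorithm, and the variables uniformly. For $j<m$, to draw from $\cF_j$, we choose a variable, an abstraction or an application with respective probabilities $j/F_j(x)$, $xF_{j+1}(x)/F_j(x)$ and $xF_j(x)$, and continue recursively. At level $j$ of the spine, we add applications one at a time, each with probability $2xF_j(x)$, and place each side term on the left or on the right by a fair coin. A component is a uniform variable with probability $mx/B^\circ(x)$, and otherwise an abstraction whose child is drawn from $\cS^\circ_{m+1}$. All these procedures take time linear in the number of nodes they create, and a trial creates $O(n)$ nodes.
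\end{proof}

To express the bias of the generator, we set
\[
\kappa_n=\frac{u\,(n/2)^{-3/2}}{\sqrt\pi\;e^{1/4}(2\pi u)^{1/4}}.
\]
By the definitions of $\Delta_m$ and $W_m$, for $m\in I_n$ we have
\begin{equation}\label{eq:kappa}
x^{-n-1}\Delta_m\,\frac{(n/2)^{-3/2}}{4\sqrt\pi}=\kappa_nW_m\big(1+O(\eps_n)\big).
\end{equation}

\begin{lem}\label{lem:distort}
Let $\gamma$ be a possible output of the generator, of core-size $k\geq n/4$. Then a given trial returns $\gamma$ with probability
\[
\frac1{\kappa_nW}\Big(\frac{2k}n\Big)^{3/2}\big(1+O(\eps_n)\big).
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:scheme}, the term $\gamma$ determines $m$, the context, the core and the components. The probability is therefore
\[
\frac{W_m}{W}\cdot\frac{x^{|\delta|}}{D^\circ(x)}\cdot\frac{x^{n+1-|\delta|}}{B^\circ(x)^k}\cdot\frac1{a_k}.
\]
We conclude by Lemma~\ref{lem:context}, \eqref{eq:akB} and~\eqref{eq:kappa}.
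\end{proof}

\begin{remark}
The factor $(2k/n)^{3/2}$ plays the role of the distortion factor of~\cite{FP}. By Proposition~\ref{prop:linear} it is close to $1$ for almost all outputs, so the generator spreads its mass almost evenly over about $\kappa_nW$ terms. What remains to be shown is that there are few other closed terms.
\end{remark}

\subsection{Asymptotic enumeration and uniformity}

\begin{lem}\label{lem:window}
For $m\in I_n$ we have $L_n^{(m)}=\kappa_nW_m(1+O(\eps_n))$. For $m\in[m_0,n]$ we have $L_n^{(m)}=O(nW_m)$. The number of closed terms of size $n$ and index at most $m_0$ is at most $(4m_0+2)^{n+1}$.
\end{lem}
\begin{proof}
Let $\delta$ be a Boltzmann object of $\cD$ at $x$, and let $Y=|\delta|$. By Lemma~\ref{lem:scheme},
\begin{equation}\label{eq:Lnm}
L_n^{(m)}=x^{-n-1}D(x)\,\EE\big(g_{n+1-Y}\,\mathbf 1_{Y<n-s}\big).
\end{equation}
Since $g_M\leq A(B(x))\leq1/2$, the second statement follows from Lemma~\ref{lem:context}. For the third one, take $m=m_0$. The terms in question belong to $\cU_0$, and $U_0(x)\leq1/(2x)$ by Lemma~\ref{lem:tower}. Their number is thus at most $x^{-n-1}$.

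Now let $m\in I_n$. Conditionally on $\delta\in\cD^\circ$, the object $\delta$ is Boltzmann in $\cD^\circ$, so that~\eqref{eq:tail} applies. We split the expectation in~\eqref{eq:Lnm} into four parts, and bound $g_{n+1-Y}$ by Lemma~\ref{lem:leap}.

(i) The event $\delta\notin\cD^\circ$ has probability $1-D^\circ(x)/D(x)=O(n^{-2/5})$. It contributes $O(n^{-2/5}s^{-3/2})=O(n^{-8/5})$.

(ii) On the event $\delta\in\cD^\circ$, $Y\geq n-m$, we have $Y-\frac12m\log m\geq m(\frac12\log m-O(1))$ by~\eqref{eq:half}. This event has probability $O(m^{-3/8})$ by~\eqref{eq:tail}. It contributes $O(m^{-3/8}s^{-3/2})=O(n^{-63/40}\log n)$.

(iii) The event $\delta\in\cD^\circ$, $Y<n-m$, $|Y-\frac12m\log m|>4m\log\log n$ has probability $O(\log^{-3}n)$. It contributes $O(m^{-3/2}\log^{-3}n)=O(n^{-3/2}\log^{-3/2}n)$.

(iv) The remaining event has probability $1-O(\eps_n)$. On it, we have $n+1-Y=\frac n2(1+O(\eps_n))$, and~\eqref{eq:gM} applies.

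The first three contributions are $O(n^{-3/2}\eps_n)$, so the expectation equals
\[
\frac{(n/2)^{-3/2}}{4\sqrt\pi}\big(1+O(\eps_n)\big).
\]
The first statement follows from Lemma~\ref{lem:context} and~\eqref{eq:kappa}.
\end{proof}

\begin{lem}\label{lem:weights}
Let $\sigma^2=u/(\omega+1)$. For $t$ real with $|t-u|\leq\sqrt n$, we have
\begin{equation}\label{eq:gauss}
W_t=2e^{-1/4}\sqrt u\,(4u)^{n-u}e^{u/2}\,\exp\Big(-\frac{(t-u)^2}{2\sigma^2}\Big)\big(1+O(n^{-1/3})\big).
\end{equation}
For $m\in[0,n]\setminus I_n$ we have $W_m\leq W_u\exp(-\frac13\log^2n)$.
\end{lem}
\begin{proof}
We write
\[
\log W_t=\varphi(t)+(n-t)\log\Big(1+\frac1{2t}\Big),\qquad\varphi(t)=(n-t)\log(4t)+\frac t2.
\]
For $|t-u|\leq\sqrt n$, the second summand is $(\omega-1)/2+O(n^{-1/2}\log^2n)$, and $e^{(\omega-1)/2}=2e^{-1/4}\sqrt u$. Next, $\varphi'(t)=n/t-\log(4t)-1/2$ vanishes at $u$. We also have $\varphi''(u)=-1/\sigma^2$, and $\varphi'''(t)=O(n^{-2}\log^3n)$ in the range considered. Taylor's formula gives~\eqref{eq:gauss}.

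Since $n/\sigma^2=\omega(\omega+1)\sim\log^2n$, the claimed inequality holds at $t=u\pm\sqrt n$. It extends beyond these two points because $t\mapsto\log W_t$ is concave on $[0,n]$.
\end{proof}

\begin{prop}\label{prop:count}
Let $u$ be the positive solution of $n=u\log(4u)+u/2$, and let $\omega=n/u$. The number of closed $\lambda$-terms of size $n$ satisfies
\begin{equation}\label{eq:main}
L_n=\frac{8}{\sqrt e\,(2\pi)^{1/4}}\,\frac{n^{1/4}}{\omega^{9/4}}\,(4u)^{n-u}\,e^{u/2}\,\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big).
\end{equation}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:window}, the indices in $I_n$ contribute $\kappa_nW(1+O(\eps_n))$. By Lemmas~\ref{lem:window} and~\ref{lem:weights}, the indices in $[m_0,n]\setminus I_n$ contribute $O(n^2W_u\exp(-\frac13\log^2n))$. The indices below $m_0$ contribute at most
\[
(4m_0+2)^{n+1}=\exp\big(n(\log n-2\log\log n+O(1))\big),
\]
whereas $W_u=\exp\big(n(\log n-\log\log n+O(1))\big)$. Since $W\geq W_u/2$ and $\kappa_n\geq1/n^2$, the last two contributions are $O(\eps_n\kappa_nW)$. Hence
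\begin{equation}\label{eq:LW}
L_n=\kappa_nW\big(1+O(\eps_n)\big).
\end{equation}
We now sum~\eqref{eq:gauss} over $I_n$, and use $\sigma=\sqrt{u/\omega}\,(1+O(1/\log n))$. This gives
\[
W=2e^{-1/4}\sqrt u\,(4u)^{n-u}e^{u/2}\sqrt{2\pi u/\omega}\;\big(1+O(\eps_n)\big).
\]
After multiplication by $\kappa_n$, the factor in front of $(4u)^{n-u}e^{u/2}$ is
\[
8e^{-1/2}(2\pi)^{-1/4}\,u^{7/4}n^{-3/2}\omega^{-1/2}.
\]
Replacing $u^{7/4}$ by $(n/\omega)^{7/4}$ yields~\eqref{eq:main}.
\end{proof}

\begin{remark}
One can replace $\omega^{9/4}$ by $(\log n)^{9/4}$ in~\eqref{eq:main}, which gives the form stated in the introduction. As a numerical check, the main term of~\eqref{eq:main} is about $7.3\cdot10^7$ for $n=10$, and about $9.8\cdot10^{65}$ for $n=50$. The values given by the recurrence~\cite{GL} are $L_{10}\approx6.4\cdot10^7$ and $L_{50}\approx9.97\cdot10^{65}$.
\end{remark}

\begin{prop}\label{prop:uniform}
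The leap distribution satisfies
\[
\dtv(\pi_n,\pi_n')=O\Big(\frac{\log\log n}{\log n}\Big).
\]
\end{prop}
\begin{proof}
For a constant $C$, call a possible output \emph{good} if its core-size satisfies $|2k/n-1|\leq C\eps_n$. By Proposition~\ref{prop:linear}, for $C$ large enough, a trial returns a good term with probability $1-O(\eps_n)$. The distribution $\pi_n'$ is that of a trial conditioned on success. Hence, by Lemma~\ref{lem:distort} and~\eqref{eq:LW}, every good term satisfies $\pi_n'(\gamma)=(1+O(\eps_n))/L_n$. The other terms have total mass $O(\eps_n)$ under $\pi_n'$, and the result follows.
\end{proof}

\section{Applications}\label{sec:appli}
Let $\gamma_n$ be a uniformly random closed term of size $n$. By Propositions~\ref{prop:linear} and~\ref{prop:uniform}, any limit statement on $\gamma_n$ can be checked on a single trial of the generator, where we may let step 2 run to completion. Given $m$, the $m$ levels of the spine are then independent. In this section we write $v_j=1-2xF_j(x)$, which is the probability that the spine has no application at level $j$.

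\subsection{Abstractions and redexes}
The \emph{head abstractions} of a term are those forming the maximal unary chain at its root. A \emph{redex} is an application whose left child is an abstraction. It is shown in~\cite{David} that, with high probability, $\gamma_n$ has between $n/(3\log n)$ and $3n/\log n$ abstractions, and at least $h(n)$ head abstractions for any $h(n)=o(\sqrt{n/\log^3n})$. We can now determine the limit behavior of these parameters.

\begin{lem}\label{lem:offspine}
In a trial, the expected number of abstractions that are not on the spine is $O(\log n)$.
\end{lem}
\begin{proof}
At most $n+1$ components are drawn. By~\eqref{eq:X}, each of them is an abstraction with probability $O(1/m)$, and it then contains no other abstraction. They contribute $O(n/m)=O(\log n)$.

For the side terms, let $E_j$ be the sum over $\tau\in\cF_j$ of $x^{|\tau|}$ times the number of abstractions of $\tau$. Then $E_m=0$, and~\eqref{eq:rec} gives
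\[
v_jE_j=xF_{j+1}(x)+xE_{j+1}\leq\tfrac12+xE_{j+1}.
\]
By~\eqref{eq:vj} we have $v_j^2\geq4x(m-j)\geq4x$ for $j<m$, hence $E_j\leq1/v_j$ by downward induction. The expected number of side terms at level $j$ is $2xF_j(x)/v_j$, and each has on average $E_j/F_j(x)$ abstractions. The side terms thus contribute at most
\[
\sum_{j<m}\frac{2x}{v_j^2}\leq\sum_{j<m}\frac1{2(m-j)}=O(\log n).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:laws}
Let $N_n$, $H_n$ and $R_n$ be the numbers of abstractions, head abstractions and redexes in $\gamma_n$. Then, as $n\to\infty$:
\begin{enumerate}
\item $(N_n-u)\log n/\sqrt n$ converges in law to a standard Gaussian variable;
\item $\PP\big(H_n\geq t\sqrt{n/\log n}\,\big)\to e^{-t^2/4}$ for every $t\geq0$;
\item $R_n\log n/n$ converges to $1/6$ in probability.
\end{enumerate}
\end{prop}
\begin{proof}
By~\eqref{eq:gauss}, the variable $(m-u)/\sigma$ is asymptotically standard Gaussian, and $\sigma\sim\sqrt n/\log n$. The first statement follows from Lemma~\ref{lem:offspine}.

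There are at least $h$ head abstractions exactly when the spine has no application at the levels $0,\ldots,h-1$. For $h=O(\sqrt m)$, by~\eqref{eq:vapprox}, this has probability
\[
\prod_{j<h}v_j=\prod_{j<h}\Big(1-\frac j{2m}+O\Big(\frac1m\Big)\Big)=\exp\Big(-\frac{h^2}{4m}+o(1)\Big).
\]
As $m\sim n/\log n$, this gives the second statement.

The abstraction of the spine at level $j$ is the left child of an application with probability $(1-v_j)/2$, and these events are independent given $m$. By~\eqref{eq:vapprox},
\[
\sum_{j<m}\frac{1-v_j}2\sim\frac m2\int_0^1(1-\sqrt y)\,\mathrm dy=\frac m6.
\]
The last statement follows from Chebyshev's inequality and Lemma~\ref{lem:offspine}.
\end{proof}

\subsection{Typability}
Almost all closed terms are strongly normalizing~\cite{David}. The experiments in~\cite{Wang,GL} suggest that simply typable terms are nevertheless rare. The large core explains why.

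\begin{prop}
The probability that $\gamma_n$ is simply typable tends to $0$.
\end{prop}
\begin{proof}
A term is not simply typable if it has a subterm in which a variable is applied to itself. Call \emph{cherry} a node whose two children are leaves. In a uniform binary tree with $k$ leaves, the number of cherries classically has mean $k/4+O(1)$ and variance $O(k)$, see~\cite{FS}. With high probability we have $k\sim n/2$, and by Lemma~\ref{lem:offspine} at most $\log^2n$ components are not variables. Hence, with high probability, at least $n/11$ cherries of the core receive two variables. Given $m$, the core and the sizes of the components, these variables are independent and uniform among $m$ values. The probability that none of these cherries receives the same variable twice is at most $(1-1/m)^{n/11}$, which tends to $0$ since $n/m\to\infty$.
\end{proof}

\end{document}
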